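\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\wD}{\widetilde D}
\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}
\title[The $h$-principle in codimension two]{The $h$-principle in codimension two and generic distributions of odd rank and corank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

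\begin{abstract}
We determine the weak homotopy type of the space of corank 2 distributions, on any manifold of odd dimension at least $7$, that have maximal first Kronecker index and are the Lie square of their kernel subdistribution. This is the class for which Kry\'nski and Zelenko constructed canonical frames. The answer comes from a general theorem. A differential relation of any order, obtained by removing a semialgebraic set of codimension at least two, satisfies the parametric and relative $h$-principle, provided that the highest derivatives enter it through an operator whose symbol has a simple linear-algebraic property. Ampleness is not assumed. The property holds for all invariant second order conditions on distributions with maximal first Kronecker index, for the intrinsic torsion of every $G$-structure, and for the curvature of metrics of any signature. We show that it is sharp for first order relations, and that the $h$-principle can fail for third order conditions on the same distributions.
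\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distributions of corank 2 and their pencils}
Let $D\subset TM$ be a smooth distribution and put $Q=TM/D$. Brackets of sections of $D$, reduced modulo $D$, define the \emph{Levi map} $L\colon\wedge^2D\to Q$. Suppose that $D$ has rank $2k+1$ and $\dim M=2k+3$. At a point $x$ the forms $p\circ L$, $p\in Q_x^*$, make up a pencil of skew-symmetric forms on a space of odd dimension. Once a volume form $\Omega$ on $D_x$ is chosen, the equation $i_{X_p}\Omega=(p\circ L)^k$ defines a vector $X_p\in\ker(p\circ L)$, which is a polynomial of degree $k$ in $p$. Let $\wD_x$ be the span of all $X_p$. Kry\'nski and Zelenko \cite{KZ} singled out the following two conditions:
\begin{itemize}
\item[(G1)] $\dim\wD_x=k+1$ for all $x$, i.e.\ the first Kronecker index of the pencil is maximal;
\item[(G2)] the sections of $\wD$ and their pairwise brackets span $D$ at every point.
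\end{itemize}
For $k\ge2$ they attached a canonical frame to each such distribution, bounded the dimension of its symmetry algebra by $2k+7$, and found the most symmetric models. The case $k=1$ is the classical one of Cartan \cite{Cartan}. Condition (G2) is essential here, since flat distributions of corank 2 have infinite dimensional symmetry algebras \cite{DR}. A recent general finiteness theorem can be found in \cite{DZ}.

This theory is local. A generic distribution satisfies (G1) and (G2) at almost every point, but the points where they fail cannot in general be removed by a small perturbation. So one has to ask which manifolds carry distributions of this class, and how many they carry up to deformation. The same question arises for every geometric structure and every genericity assumption imposed on it.

\subsection{Formal distributions and description of main results}
Under (G1) the Levi map vanishes on $\wedge^2\wD$. Hence the bracket induces a second bundle map $c\colon\wedge^2\wD\to D/\wD$, and the Jacobi identity gives
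\begin{equation}\label{jacobi}
L(c(X,X'),X'')+L(c(X',X''),X)+L(c(X'',X),X')=0,\qquad X,X',X''\in\wD .
\end{equation}
Condition (G2) means that $c$ is onto. By a \emph{formal distribution} we mean a triple $(D,L,c)$, where $D$ is a subbundle of corank 2, $L\colon\wedge^2D\to Q$ is any bundle map satisfying (G1), and $c$ is any surjective bundle map satisfying \eqref{jacobi}. Here $L$ and $c$ need not be related to Lie brackets, so that the study of formal distributions belongs to algebraic topology. Our results are as follows.

\smallskip
{\bf 1) Homotopy classification.}
For $k\ge2$ \emph{the space of distributions satisfying (G1) and (G2) is weakly homotopy equivalent to the space of formal distributions} (Theorem \ref{thm:KZ}). This gives a topological criterion for existence (Corollary \ref{cor:exist}). In particular, every parallelizable manifold of odd dimension at least $7$ carries such a distribution.

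\smallskip
{\bf 2) All conditions of second order.}
The $h$-principle remains true if (G2) is replaced by \emph{any} invariant condition on $2$-jets that fails on a semialgebraic set of codimension at least two (Theorem \ref{thm:geom}). For conditions on $3$-jets it can fail (Proposition \ref{prop:third}).

\smallskip
{\bf 3) The general theorem.}
Both statements follow from Theorem \ref{thm:main}, which is the main result of the paper. Consider a differential relation of order $r$, obtained by removing a semialgebraic set of codimension at least two from the space of $r$th derivatives. Suppose that this set is described in terms of some linear combinations of the derivatives. Each combination has a symbol, which is a vector-valued polynomial of a covector. \emph{If the symbols of any two independent combinations are independent at some covector, then the relation satisfies the parametric, relative, $C^{r-1}$-dense $h$-principle.} Some hypothesis is needed, as the relation $df\ne0$ for real functions shows. For $r=1$ this example is the only obstacle (Remark \ref{rem:sharp}).

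\smallskip
{\bf 4) Other geometric structures.}
The hypothesis holds automatically for conditions on the intrinsic torsion of a $G$-structure, whatever the structure group, and for conditions on the curvature tensor of a metric (Theorem \ref{thm:geom}). For example, a manifold of dimension at least $3$ has a Riemannian metric whose Ricci tensor has simple eigenvalues everywhere if and only if its tangent bundle is a sum of line bundles (Corollary \ref{cor:ricci}).

\smallskip
Let us compare this with earlier work. Gromov's convex integration \cite{Gromov,EM} applies to ample relations. The usual sufficient condition for ampleness is that the removed set have codimension at least two \emph{in each principal subspace} not contained in it, and this does not follow from codimension two in the jet space. Ampleness has been verified case by case, for instance for even contact structures \cite{McDuff}, maximally non-integrable almost complex structures \cite{CPS}, and distributions of maximal growth and rank greater than 2 \cite{MA}. Vassiliev's theorem \cite{Vassiliev} needs no ampleness, but requires the codimension to exceed $\dim M+1$. Mart\'inez-Aguinaga and del Pino \cite{MAP} introduced convex integration with avoidance, in which the relation is shrunk before each step so that the later steps become possible. The $h$-principle for the first order condition (G1) alone is due to Jovanovic and Zelenko \cite{JZ}; we do not use their result. For $k\ge6$ the mere existence of distributions with (G1) and (G2) follows from it by transversality. This is not so for $2\le k\le5$, nor for the full homotopy type for any $k$.

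We take the idea of shrinking the relation from \cite{MAP} and add two arguments. The first is a dimension count, which shows that the discarded sets keep codimension two through any number of steps (Section \ref{sec:sets}). The second shows that the initial formal solution need not avoid the discarded sets (Step 2 in Section \ref{sec:main}). It is modelled on holonomic approximation \cite{EM}; see also \cite{MT}.

Conditions that fail on a hypersurface are not covered by our method. This includes (G2) for $k=1$, for which we refer to \cite{DH,Adachi}. We also do not know whether our hypothesis is necessary for $r\ge2$.

\section{Exceptional sets}\label{sec:sets}

\subsection{Admissible subspaces}
Fix $n,q,r\ge1$. Let $V=\R^q$, $S=\Sym^r(\R^n)^*\otimes V$ and $s=\dim S$. A covector $\xi\neq0$ defines the \emph{principal subspace} $\Lambda_\xi=\xi^r\otimes V\subset S$. We identify $\lambda\in S^*$ with its \emph{symbol}, the $V^*$-valued homogeneous polynomial of degree $r$ given by $\lambda(\xi)(v)=\lambda(\xi^r\otimes v)$.

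\begin{definition}\label{def:adm}
A linear subspace $G\subset S$ is \emph{admissible} if for any two linearly independent elements $\lambda,\mu$ of its annihilator $G^\perp$ there is $\xi$ such that $\lambda(\xi)$ and $\mu(\xi)$ are linearly independent.
\end{definition}

\begin{lemma}\label{lem:factor}
If $G$ is not admissible, then $G^\perp$ contains two independent elements of the form $g\lambda_0$ and $g'\lambda_0$, where $g,g'$ are scalar homogeneous polynomials of positive degree and $\lambda_0$ is a $V^*$-valued homogeneous polynomial of degree less than $r$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu\in G^\perp$ be independent, with $\lambda(\xi)\wedge\mu(\xi)\equiv0$. Write $\lambda=g\lambda_0$, where the components of $\lambda_0$ have no common factor. Then $\mu=g'\lambda_0$ for a rational function $g'$, which is a polynomial by unique factorization. The polynomials $g,g'$ have the same degree. It is positive because $\lambda$ and $\mu$ are independent.
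\end{proof}

\subsection{A chain of sets of codimension two}
We use the following standard properties of semialgebraic sets \cite[Chapters 2 and 9]{BCR}. Such a set is a finite disjoint union of connected semialgebraic analytic submanifolds, and its closure has the same dimension. The points over which the fiber of a semialgebraic map has dimension $m$ form a semialgebraic set, whose preimage, if nonempty, has dimension larger by $m$. The empty set is considered to have infinite codimension.

For $\Sigma\subset S$ and $\xi\ne0$, let $B(\Sigma,\xi)$ be the union of those affine subspaces $z+\Lambda_\xi$ in which $\Sigma$ cuts out a set of codimension at most one.

\begin{lemma}\label{lem:one}
Let $G$ be admissible, and let $\Sigma\subset S$ be a semialgebraic set of codimension at least two with $\Sigma+G=\Sigma$. Then $B(\Sigma,\xi)$ is semialgebraic and invariant under translations by $G$. For all $\xi$ outside a proper algebraic subset it has codimension at least two.
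\end{lemma}

\begin{proof}
Only the last statement needs a proof. Decompose $\Sigma/G$ into finitely many connected semialgebraic analytic submanifolds, and take their preimages in $S$ as strata of $\Sigma$. Choose a point on each stratum $Z$ of codimension exactly two. The conormal plane of $Z$ at this point lies in $G^\perp$. By admissibility, for $\xi$ outside a proper algebraic subset, $\Lambda_\xi$ is transversal to each $Z$ at the chosen point. Fix such a $\xi$.

Since $Z$ is connected and analytic, the points of $Z$ where transversality fails form a semialgebraic set of smaller dimension. Let $\Sigma'$ be the union of these sets and of all strata of codimension at least three. Then $\dim\Sigma'\le s-3$, and $\Sigma\setminus\Sigma'$ meets each subspace $z+\Lambda_\xi$ in codimension at least two. So every subspace occurring in $B(\Sigma,\xi)$ meets $\Sigma'$ in a nonempty set of dimension at least $q-1$. These subspaces form a subset of $S/\Lambda_\xi$ of dimension at most $(s-3)-(q-1)$. Therefore $\dim B(\Sigma,\xi)\le s-2$.
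\end{proof}

We have to iterate this construction, and to let the covectors vary.

\begin{lemma}\label{lem:chain}
Let $G$ and $\Sigma$ be as in Lemma \ref{lem:one}, with $\Sigma$ closed, and let $N\ge1$. There exist an open dense set $\Xi$ of tuples $\bxi=(\xi_1,\dots,\xi_N)$ of nonzero covectors and closed semialgebraic subsets
$$\Xi\times\Sigma=\Sigma_N\subset\Sigma_{N-1}\subset\dots\subset\Sigma_0$$
of $\Xi\times S$ such that, for every $\bxi\in\Xi$, all fibers $\Sigma_j(\bxi)\subset S$ have codimension at least two and
$$B(\Sigma_j(\bxi),\xi_j)\subset\Sigma_{j-1}(\bxi),\qquad 1\le j\le N.$$
\end{lemma}

\begin{proof}
We construct $\Sigma_j$ by descending induction, over an open dense semialgebraic set $\Xi_j$ of tuples $\eta=(\xi_{j+1},\dots,\xi_N)$. It will be closed in $\Xi_j\times S$, with $G$-invariant fibers of codimension at least two. We start from $\Sigma_N=\Sigma$ over the empty tuple.

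Given $\Sigma_j$, let $\widehat B$ be the semialgebraic set whose fiber over $(\xi_j,\eta)$, with $\xi_j\neq0$ and $\eta\in\Xi_j$, is $\Sigma_j(\eta)\cup B(\Sigma_j(\eta),\xi_j)$. Apply Lemma \ref{lem:one} for each $\eta$. It shows that the parameters over which this fiber has codimension less than two form a semialgebraic set of positive codimension. Discard the closure of this set. Over the remaining parameters $\widehat B$ has codimension at least two in the total space, and so does its closure. Hence the fibers of the closure have codimension at least two, except over another semialgebraic set of parameters of positive codimension. Discard the closure of that set too. Let $\Xi_{j-1}$ be what remains, and let $\Sigma_{j-1}$ be the closure of $\widehat B$ over $\Xi_{j-1}$. Its fibers are again $G$-invariant.

Finally, put $\Xi=\Xi_0$ and pull all the sets $\Sigma_j$ back to $\Xi$.
\end{proof}

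\section{Construction of genuine solutions}\label{sec:main}

Let $E\to M$ be a smooth fiber bundle with $q$-dimensional fibers over an $n$-dimensional manifold without boundary, not necessarily compact. Let $J^r$ be the bundle of $r$-jets of its sections, with $J^0=E$. The fiber $J^r_b$ over a jet $b\in J^{r-1}$ at $x\in M$ is an affine space. It is modelled on $\Sym^rT_x^*M\otimes V_b$, where $V_b$ is the tangent space to the fiber of $E$.

A \emph{relation} is an open set $\cR\subset J^r$. Let $P$ be a manifold of parameters and put $Y=M\times P$. A \emph{family of formal solutions} is a smooth map $F\colon Y\to\cR$ which is a section for each value of the parameter. It is \emph{holonomic} if $F=j^rf$ for a family $f$ of sections of $E$. Jets are always taken along $M$ only.

We say that $\cR$ \emph{satisfies the $h$-principle} if the following holds for every $P$ and every closed $K\subset Y$. Any family of formal solutions that is holonomic near $K$ can be deformed to a holonomic one, by a homotopy in $\cR$ which is fixed near $K$ and moves the underlying sections of $E$ arbitrarily little. Taking $P=\R^m$ and $K=M\times\{|\pi|\ge1\}$, $m\geq0$, one sees as usual that the space of solutions is then weakly homotopy equivalent to the space of formal solutions.

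\begin{definition}\label{def:type}
Let $\cO\subset J^{r-1}$ be open, and let $\Sigma\subset S$ be closed, with $\Sigma+G=\Sigma$. A relation $\cR$ lying over $\cO$ is of \emph{type $(G,\Sigma)$} if near each point of $\cO$ there is a smooth family of affine isomorphisms $\Phi_b\colon J^r_b\to S$ such that
\begin{enumerate}
\item the linear part of $\Phi_b$ is induced by isomorphisms $A_b\colon T_x^*M\to(\R^n)^*$ and $V_b\to V$, depending smoothly on $b$;
\item $\Phi_b(\cR\cap J^r_b)=S\setminus\Sigma$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cR$ be a relation of type $(G,\Sigma)$ over $\cO$, where $G$ is admissible and $\Sigma$ is semialgebraic of codimension at least two. Let $F$ be a family of formal solutions whose projection to $J^{r-1}$ is a holonomic family $j^{r-1}f$, and suppose that $F=j^rf$ near a closed set $K\subset Y$. Then there is a homotopy $F_t$ of such families, fixed near $K$, with $F_0=F$ and $F_1$ holonomic. The jets $j^{r-1}f_t$ can be kept in any prescribed neighborhood of the graph of $j^{r-1}f$.
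\end{theorem}

\begin{corollary}\label{cor:main}
Let $\cR$ be as in Theorem \ref{thm:main}. If $r=1$, or if $\cO$ satisfies the $h$-principle, then $\cR$ satisfies the $h$-principle.
\end{corollary}

Indeed, $\cR\to\cO$ is a locally trivial bundle with fiber $S\setminus\Sigma$. So a homotopy making the projection of $F$ holonomic lifts to $\cR$, and the lift can be taken fixed near $K$. After that Theorem \ref{thm:main} applies.

\begin{remark}\label{rem:sharp}
For $r=1$ admissibility is necessary if the conclusion is to hold for all $\Sigma$. Otherwise Lemma \ref{lem:factor} gives independent elements $g\lambda_0,g'\lambda_0\in G^\perp$ with $\lambda_0\in V^*$ constant. Let $\Sigma$ be their common kernel, a subspace of codimension two. For maps $f$ from the $n$-torus to $V$, the relation $df\notin\Sigma$ has constant formal solutions. It has no genuine ones, since $df\in\Sigma$ at a maximum point of $\lambda_0\circ f$.
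\end{remark}

We shall use the basic lemma of convex integration in the following form (see \cite[\S2.4]{Gromov}, \cite[Chapter 17]{EM}, and \cite{DMN} for the formulation with families of loops).

\begin{lemma}\label{lem:loops}
Let $Y'$ be a manifold and let $\Omega\subset Y'\times V$ be an open set containing $Y'\times\{0\}$. Let $a\colon Y'\to V$ be smooth and compactly supported. Suppose that for each $y$ the vector $a(y)$ lies in the convex hull of the connected component of $0$ in the fiber $\Omega_y$. Then there is a smooth family $\gamma_t(y,\theta)\in\Omega_y$, $t\in[0,1]$, $\theta\in\R/\Z$, such that
$$\gamma_0=0,\qquad\int_0^1\gamma_1(y,\theta)\,d\theta=a(y).$$
It can be chosen to vanish for $y$ outside any given compact neighborhood of $\supp a$.
\end{lemma}

{\bf Proof of Theorem \ref{thm:main}.}
Write $F=j^rf-\Delta$. We call the tensor field $\Delta$ the \emph{defect}. It vanishes near $K$, and our aim is to make it vanish everywhere.

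\smallskip
{\bf Step 1. Localization.}
Let $N=\dim\Sym^r(\R^n)^*$, and let $\Xi$ and $\Sigma_j$ be given by Lemma \ref{lem:chain}. Take $y_0\in Y$ and put $b_0=j^{r-1}f(y_0)$. Choose local coordinates $x$ on $M$, coordinates on the fibers of $E$, and a family $\Phi_b$ near $b_0$. Since $\Xi$ is open and dense, there are covectors $\xi_1,\dots,\xi_N$, constant in the coordinates $x$, and a neighborhood $\mathcal B$ of $b_0$ with the following two properties. The powers $\xi_j^r$ form a basis of $\Sym^r(\R^n)^*$, and $A_b\bxi=(A_b\xi_1,\dots,A_b\xi_N)\in\Xi$ for all $b\in\mathcal B$. Put
$$\cR_j=\{z\in J^r_b:\ b\in\mathcal B,\ \Phi_b(z)\notin\Sigma_j(A_b\bxi)\}.$$
These sets are open, and $\cR_0\subset\dots\subset\cR_N=\cR|_{\mathcal B}$. The complement of a closed semialgebraic set of codimension at least two in an affine space is connected and dense. Therefore
\begin{itemize}
\item[(a)] $\cR_0$ is dense in each fiber $J^r_b$, $b\in\mathcal B$;
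\item[(b)] if $z\in\cR_{j-1}$, then $\cR_j\cap(z+\Lambda_{\xi_j})$ is connected and its convex hull is $z+\Lambda_{\xi_j}$.
\end{itemize}

Choose a locally finite family of pairs of compact sets $C\subset\operatorname{int}C'$ in $Y$ such that the sets $C$ cover $Y$ and each $j^{r-1}f(C')$ lies in one of the neighborhoods $\mathcal B$. All changes of $f$ below are arbitrarily small in $C^{r-1}$, so we may assume that these inclusions persist. For each pair fix a smooth function $\chi$, equal to $1$ on $C$ and supported in $\operatorname{int}C'$. It suffices to prove the following claim.

\smallskip
\emph{Let $\cN\subset C'$ be an open neighborhood of $\supp(\chi\Delta)$. There is a homotopy in $\cR$, compactly supported in $\cN$ and arbitrarily $C^{r-1}$-small on $f$, after which the defect equals $(1-\chi)\Delta$.}

\smallskip
Indeed, apply the claim to the pairs one after another. After each application the zero set of the defect contains its previous zero set and the set $C$. So we can keep every $\cN$ disjoint from a fixed neighborhood of $K$, and in the end the defect is zero. Each compact set is affected only finitely many times.

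From now on we work on one set $C'$, in the chosen coordinates. We write $D^ru\in S$ for the tensor of $r$th derivatives in $x$, and $|\cdot|$ for the Euclidean norm in jet coordinates. Put $e=\chi\Delta$, and for any $f'$ and $e'$ set
$$F[f',e']=j^rf'-(1-\chi)\Delta-e' .$$
Thus $F=F[f,e]$, and we must pass from $(f,e)$ to a pair $(f',0)$. Choose $d>0$ such that, for $y\in C'$, every jet at the same point of $M$ within distance $d$ of $F(y)$ lies in $\cR|_{\mathcal B}$. For a tensor $e'=\sum\xi_j^r\otimes a_j'$ put $\|e'\|=\sum|\xi_j^r\otimes a_j'|$. Then $|e'|\le\|e'\|$.

\smallskip
{\bf Step 2. Making the defect small on the exceptional set.}
The \emph{exceptional set} of a pair $(f',e')$ is the compact set of all $y\in C'$ with $F[f',e'](y)\notin\cR_0$. In general it cannot be made empty by a small deformation of $F$. Instead we find a pair such that
\begin{equation}\label{goal}
|F[f',e']-F|<d/2\ \text{ on }C',\qquad \|e'\|<d/2\ \text{ on its exceptional set}.
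\end{equation}

Write $e=\sum\xi_j^r\otimes a_j$. Starting from $(f_0,e_0)=(f,e)$, we construct pairs $(f_j,e_j)$, $j\le N$. Denoting $F[f_j,e_j]$ by $F^j$ and the exceptional set by $Z_j$, we require that
\begin{equation}\label{ind}
|F^j-F|<d/2\ \text{ on }C',\qquad\Bigl\|e_j-\sum_{i>j}\xi_i^r\otimes a_i\Bigr\|<d/2\ \text{ on }Z_j .
\end{equation}
This is trivial for $j=0$. Suppose that it holds for $j-1$. By compactness there are a relatively open set $U\supset Z_{j-1}$ in $C'$ and $\kappa>0$ with the following properties. Both inequalities for $j-1$ hold with $d/2-2\kappa$ in place of $d/2$, the second one on all of $U$. Moreover, for $y\in C'\setminus U$ every jet within distance $2\kappa$ of $F^{j-1}(y)$ lies in $\cR_0$.

By (a) and the openness of $\cR_0$, there are finitely many constant tensors $c_1,\dots,c_m$ with $\|c_i\|<\kappa$, and smooth functions $\chi_1,\dots,\chi_m$ compactly supported in $\cN$, such that
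\begin{equation}\label{pou}
\sum_i\chi_i=1\ \text{ on }\supp a_j,\qquad F^{j-1}+c_i\in\cR_0\ \text{ on }\supp\chi_i .
\end{equation}
Take disjoint closed arcs $I_1,\dots,I_m\subset\R/\Z$ of positive length. Choose smooth periodic functions $\varphi_i$ with $\varphi_i^{(r)}=1$ outside $I_i$; to get them, integrate $r$ times a function of mean zero that equals $1$ outside $I_i$. Choose also a smooth map $c\colon\R/\Z\to S$ with $\|c\|<\kappa$ and $c=c_i$ on $I_i$, and a function $0\le\rho\le1$, compactly supported in $\cN$ and equal to $1$ on $\supp a_j$. For large $\nu$ put $\theta=\nu\,\xi_j(x)$ and
$$u=-\nu^{-r}a_j\sum_i\chi_i\varphi_i(\theta),\qquad f_j=f_{j-1}+u,\qquad e_j=e_{j-1}+D^ru-\rho\,c(\theta).$$
Then $u=O(1/\nu)$ in $C^{r-1}$ and, uniformly on $C'$,
\begin{align}
F^j&=F^{j-1}+\rho\,c(\theta)+O(1/\nu),\label{Fj}\\
D^ru&=-\Bigl(\sum_i\chi_i\varphi_i^{(r)}(\theta)\Bigr)\,\xi_j^r\otimes a_j+O(1/\nu).\label{Du}
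\end{align}
For large $\nu$, formula \eqref{Fj} gives the first inequality in \eqref{ind} and the inclusion $Z_j\subset U$.

If $y\in\supp a_j\cap\supp\chi_i$ and $\theta\in I_i$, then $F^j(y)=F^{j-1}(y)+c_i+O(1/\nu)$. By \eqref{pou} and compactness this jet lies in $\cR_0$ for large $\nu$, so $y\notin Z_j$. Consequently, at a point of $Z_j\cap\supp a_j$ we have $\varphi_i^{(r)}(\theta)=1$ whenever $\chi_i\ne0$, and the sum in \eqref{Du} equals $1$. Hence for large $\nu$
$$\|e_j-e_{j-1}+\xi_j^r\otimes a_j\|<2\kappa\quad\text{on }Z_j .$$
Since $Z_j\subset U$, the second inequality in \eqref{ind} follows.

The pair $(f',e')=(f_N,e_N)$ satisfies \eqref{goal}. The linear homotopy from $(f,e)$ to $(f',e')$ keeps the formal solution within distance $d/2$ of $F$, hence in $\cR$. It is compactly supported in $\cN$, and so is $e'$.

\smallskip
{\bf Step 3. Removing the defect.}
Write $e'=\sum\xi_j^r\otimes a'_j$. For $0\le j\le N$ let $\Omega^j$ be the set of pairs $(y,z)$, where $y\in C'$ and $z$ is a jet at the corresponding point of $M$, such that
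\begin{equation}\label{Omega}
z\in\cR_j\qquad\text{or}\qquad |z-F(y)|+\sum_{i>j}|\xi_i^r\otimes a_i'(y)|<d .
\end{equation}
These sets are open and increase with $j$, and all their jets belong to $\cR$. We construct sections $g_j$, starting from $g_0=f'$, such that the graph of
$$H_j=F\Bigl[g_j,\sum_{i>j}\xi_i^r\otimes a_i'\Bigr]$$
lies in $\Omega^j$. For $j=0$ this is a consequence of \eqref{goal}.

Given $g_{j-1}$, consider
$$\Omega_y=\{v\in V:\ (y,H_{j-1}(y)+\xi_j^r\otimes v)\in\Omega^j\}.$$
We claim that $a_j'(y)$ lies in the convex hull of the component of $0$ in $\Omega_y$. If $H_{j-1}(y)\in\cR_{j-1}$, then this convex hull is all of $V$ by (b). Otherwise $H_{j-1}(y)$ satisfies the inequality in \eqref{Omega} with index $j-1$. Then, by the triangle inequality, the whole segment from $0$ to $a_j'(y)$ lies in $\Omega_y$.

So Lemma \ref{lem:loops} provides loops $\gamma_t$, compactly supported in $\cN$. Let $\Gamma(y,\theta)$ be the periodic function of $\theta$ with mean zero whose $r$th derivative is $\gamma_1(y,\theta)-a_j'(y)$. Put
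$$g_j=g_{j-1}+\nu^{-r}\,\Gamma(y,\nu\,\xi_j(x)).$$
Then $g_j-g_{j-1}=O(1/\nu)$ in $C^{r-1}$, and
$$H_j=H_{j-1}+\xi_j^r\otimes\gamma_1(y,\nu\,\xi_j(x))+O(1/\nu).$$
The main term ranges over a compact subset of $\Omega^j$ that does not depend on $\nu$. Hence the graph of $H_j$ lies in $\Omega^j$ for large $\nu$. To join $H_{j-1}$ with $H_j$ inside $\Omega^j$, first follow the path $H_{j-1}+\xi_j^r\otimes\gamma_t(y,\nu\,\xi_j(x))$, and then the segment of length $O(1/\nu)$. Along both paths the projection to $J^{r-1}$ is holonomic.

For $j=N$ we obtain $H_N=F[g_N,0]$. This proves the claim of Step 1, and with it the theorem. \hfill$\Box$

\section{Distributions of corank 2 and other structures}\label{sec:appl}

\subsection{Invariant conditions}
Let $E$ be a natural bundle, so that local diffeomorphisms of $M$ act on its jets. Suppose that $\cO\subset J^{r-1}$ is an open orbit of this action. By a \emph{condition of codimension two over $\cO$} we mean an invariant relation $\cR\subset J^r$, lying over $\cO$, whose complement $\Sigma$ in a fiber $J^r_{b_0}\cong S$ is semialgebraic and has codimension at least two.

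Near any point of $\cO$ one can choose a smooth family of jets of diffeomorphisms taking $b$ to $b_0$. They induce maps $\Phi_b$ as in Definition \ref{def:type}. Thus $\cR$ is of type $(G,\Sigma)$ for every subspace $G\subset S$ whose translations are induced by diffeomorphisms fixing $b_0$.

\begin{theorem}\label{thm:geom}
Every condition of codimension two over $\cO$ satisfies the $h$-principle in each of the following cases:
\begin{enumerate}
\item $r=1$, the sections of $E$ are the reductions of the frame bundle to a closed subgroup $H\subset GL_n(\R)$, and $\cO=E$;
\item $r=2$, the sections of $E$ are the metrics of a fixed signature, and $\cO=J^1$;
\item $r=2$, $n=2k+3$, the sections of $E$ are the distributions of corank 2, and $\cO$ is the set of $1$-jets satisfying (G1).
\end{enumerate}
\end{theorem}

We begin with the linear algebra of pencils. Let $\cP_m$ be the space of real binary forms of degree $m$, and put $U=D/\wD$.

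\begin{lemma}\label{lem:pencil}
The pairs $(\omega_0,\omega_1)$ of skew-symmetric forms on $D=\R^{2k+1}$ that satisfy (G1) form one open orbit of $GL(D)$. Its complement is an algebraic set of codimension at least two. For a pair $L=(\omega_0,\omega_1)$ in this orbit, $\wD$ is isotropic and there are identifications $Q^*=\cP_1$, $U=\cP_{k-1}$, $\wD^*=\cP_k$ under which
\begin{equation}\label{mult}
w\bigl(L(\eta,\cdot)\bigr)=w\eta,\qquad w\in\cP_1,\quad\eta\in\cP_{k-1}.
\end{equation}
They are unique up to a linear substitution of the two variables and multiplication of $\cP_{k-1}$ and $\cP_k$ by a common scalar.
\end{lemma}

\begin{proof}
If the polynomial $X_p$ vanishes at a complex $p\ne0$, then its coefficients span a space of dimension at most $k$. Otherwise all nonzero complex combinations of $\omega_0$ and $\omega_1$ have rank $2k$. By the Kronecker normal form for real skew-symmetric pencils \cite{Thompson}, the pair is then congruent to a single Kronecker block. This block is the pair on $\cP_k^*\oplus\cP_{k-1}$ given by \eqref{mult}, with both summands isotropic. In it the kernel of $w\circ L$ is spanned by evaluation at a root of $w$. So $\wD=\cP_k^*$ and (G1) holds.

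Complex skew-symmetric matrices of size $2k+1$ and rank less than $2k$ form a variety of codimension three. Letting $p$ run over $\mathbb{CP}^1$, we see that the pairs violating (G1) are the real points of a complex variety of codimension at least two.

Finally, a change of identifications that is trivial on $Q^*$ fixes the line of every evaluation functional. It is therefore a scalar on $\wD^*$, and by \eqref{mult} it is the same scalar on $U$.
\end{proof}

{\bf Proof of Theorem \ref{thm:geom}.}
We apply Corollary \ref{cor:main}. By Lemma \ref{lem:factor}, it is enough in each case to find $G$ such that $g\lambda_0\in G^\perp$, with $g\neq0$ of positive degree, forces $\lambda_0=0$.

\smallskip
{\bf 1) Reductions of the frame bundle.}
Here $V=\mathfrak{gl}_n/\mathfrak h$. The local diffeomorphism $x\mapsto x+\xi(x)^2w$ fixes the $0$-jet of the structure at the origin, and translates its $1$-jet by $2\xi\otimes[w\otimes\xi]$. Let $G$ be the span of these translations. If $g\lambda_0\in G^\perp$, then $\lambda_0$ is constant and $g(\xi)\lambda_0([w\otimes\xi])=0$ for all $\xi$ and $w$. Matrices of rank one span $\mathfrak{gl}_n$, so $\lambda_0=0$.

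\smallskip
{\bf 2) Metrics.}
Normal coordinates show that $J^1$ is one orbit, and it trivially satisfies the $h$-principle. Here $V=\Sym^2(\R^n)^*$. The local diffeomorphisms $x\mapsto x+\xi(x)^3w$ translate the $2$-jet by nonzero multiples of $\xi^2\otimes(\xi\cdot w^\flat)$. Let $G$ be their span. If $g\lambda_0\in G^\perp$, then $\lambda_0(\xi)(\xi,\cdot)=0$ identically, where $\lambda_0(\xi)$ is viewed as a symmetric form on covectors. If $\lambda_0$ is constant, it vanishes. If it is linear, then it is a $3$-tensor which is skew in the first two arguments and symmetric in the last two, and again it vanishes.

\smallskip
{\bf 3) Distributions.}
Use coordinates $(x,z)\in D\oplus Q=\R^{2k+1}\oplus\R^2$, in which the distribution is given by $dz=A(x,z)\,dx$ with $A(0)=0$. Thus $V=D^*\otimes Q$. Adding a quadratic polynomial to $z$, we bring $A$ to the form
\begin{equation}\label{normal}
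A=\omega(x,\cdot)+O(2),
\end{equation}
where $\omega=(\omega_0,\omega_1)$ is a constant nonzero multiple of the Levi map and $O(m)$ denotes terms vanishing to order $m$ at the origin. Hence, by Lemma \ref{lem:pencil}, $\cO$ is one open orbit. By the same lemma it is a first order condition of codimension two, so it satisfies the $h$-principle by case 1.

Pull the distribution back by the map $(x,z)\mapsto(x+X,z+Z)$, where $X$ and $Z$ are homogeneous polynomials in $(x,z)$ of degrees two and three. Then $A$ is replaced by
$$A+\omega(X,\cdot)+\omega(x,\partial_xX\,\cdot)-\partial_xZ+O(3)
=A+2\omega(X,\cdot)+\partial_x\bigl(\omega(x,X)-Z\bigr)+O(3).$$
Therefore we can take $G=\{\omega(X,\cdot)+\partial_xZ\}$, with $X$ and $Z$ arbitrary of the given degrees. Write $\lambda\in G^\perp$ as a pair $(\lambda^0,\lambda^1)$ of $D$-valued polynomials. Testing it on $Z$ proportional to $\xi^3$ and on $X=\xi^2w$, we get
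\begin{equation}\label{perp}
\xi(\lambda^0(\xi))=\xi(\lambda^1(\xi))=0,\qquad
\omega_0(w,\lambda^0(\xi))+\omega_1(w,\lambda^1(\xi))=0\quad\text{for all }w\in D.
\end{equation}

If $\lambda=g\lambda_0$, then $\lambda_0$ satisfies \eqref{perp} too. A constant $\lambda_0$ vanishes by the first equations. If $\lambda_0$ is linear, the first equations show that $\lambda_0^a(\xi)=i_\xi\phi^a$ for some bivectors $\phi^a\in\wedge^2D$. The last equation then says that $(\phi^0,\phi^1)$ annihilates all pairs
$$\bigl(\xi\wedge\omega_0(w,\cdot),\ \xi\wedge\omega_1(w,\cdot)\bigr),\qquad \xi\in D^*,\ w\in D.$$
Such a pair is the variation of $(\omega_0,\omega_1)$ under the endomorphism $w\otimes\xi$ of $D$. So these pairs span the tangent space to the $GL(D)$-orbit of $(\omega_0,\omega_1)$, and this orbit is open by Lemma \ref{lem:pencil}. Hence $\phi^0=\phi^1=0$. \hfill$\Box$

\subsection{The cubic form and the homotopy classification}
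It remains to understand (G2). Call a tensor $\tau\in\Sym^3U$ \emph{degenerate} if it belongs to $\Sym^3U'$ for a proper subspace $U'\subset U$. The next lemma shows that the map $c$ is a cubic form in disguise. Cubic forms play a similar role for pencils that are sums of Kronecker blocks of index one; see \cite{HL}.

\begin{lemma}\label{lem:cubic}
Fix a $1$-jet satisfying (G1). The maps $c\colon\wedge^2\wD\to U$ satisfying \eqref{jacobi} correspond linearly and bijectively to tensors $\tau\in\Sym^3U\otimes\wedge^2Q^*$, and $c$ is onto if and only if $\tau$ is nondegenerate. The map which assigns $c$ to a $2$-jet over the given $1$-jet is affine, and it takes all such values. Degenerate tensors form an algebraic set of codimension at least $(k^2-k+2)/2$.
\end{lemma}

\begin{proof}
Use the identifications of Lemma \ref{lem:pencil}. For $\alpha\in\R^2$ let $e_\alpha\in\wD=\cP_k^*$ be evaluation at $\alpha$; these vectors span $\wD$. The value of the binary form $c(e_\alpha,e_\beta)$ at $\gamma\in\R^2$ is a polynomial of degrees $(k,k,k-1)$ in $(\alpha,\beta,\gamma)$, skew in $\alpha,\beta$. Hence
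$$c(e_\alpha,e_\beta)(\gamma)=\det(\alpha,\beta)\,\tau(\alpha,\beta,\gamma),$$
where $\tau$ has degree $k-1$ in each argument and is symmetric in the first two. The determinant accounts for the factor $\wedge^2Q^*$. By \eqref{mult}, identity \eqref{jacobi} becomes
$$\det(\alpha,\beta)\tau(\alpha,\beta,\gamma)\,\gamma+\det(\beta,\gamma)\tau(\beta,\gamma,\alpha)\,\alpha+\det(\gamma,\alpha)\tau(\gamma,\alpha,\beta)\,\beta=0 .$$
Up to a factor, the only linear relation between three pairwise independent vectors in the plane is $\det(\alpha,\beta)\gamma+\det(\beta,\gamma)\alpha+\det(\gamma,\alpha)\beta=0$. So \eqref{jacobi} holds if and only if $\tau$ is totally symmetric. The image of $c$ is spanned by the forms $\tau(\alpha,\beta,\cdot)$. It is thus the smallest subspace $U'$ with $\tau\in\Sym^3U'$.

The space $\wD_x$ is a smooth function of the $1$-jet of $D$ at $x$. Hence the $1$-jet of $\wD$, and with it $c$, depends affinely on the $2$-jet of $D$. Now take any $c$ satisfying \eqref{jacobi}. The map $c$ and the pairing $U\times\wD\to Q$ make $\wD\oplus U\oplus Q$ a graded Lie algebra, with summands of degrees $-1,-2,-3$. On the corresponding group, the left invariant distribution $\wD\oplus U$ has the Levi map of Lemma \ref{lem:pencil} and the given $c$. By \eqref{normal}, a change of coordinates with identity differential gives it the prescribed $1$-jet. So every $c$ occurs.

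Finally, the degenerate tensors are those for which $c$ has rank less than $k$, so they form an algebraic set. It is the union of the spaces $\Sym^3U'$ over a $(k-1)$-dimensional family of hyperplanes $U'$. Its codimension is therefore at least
$\binom{k+2}3-\binom{k+1}3-(k-1)=(k^2-k+2)/2$.
\end{proof}

\begin{theorem}\label{thm:KZ}
Let $\dim M=2k+3$ with $k\ge2$. The relation defined by (G1) and (G2) satisfies the $h$-principle. The map $D\mapsto(D,L,c)$ is a weak homotopy equivalence from the space of distributions on $M$ satisfying (G1) and (G2) to the space of formal distributions.
\end{theorem}

\begin{proof}
For $k\ge2$ we have $(k^2-k+2)/2\ge2$. So by Lemma \ref{lem:cubic}, (G2) is a condition of codimension two over (G1), and case 3 of Theorem \ref{thm:geom} applies. The $1$-jets with given $(D,L)$ form an affine space. By Lemma \ref{lem:cubic}, so do the $2$-jets with a given $1$-jet and a given $c$. Hence the relation is a bundle with contractible fibers over the bundle of triples $(D,L,c)$, and their spaces of sections are weakly homotopy equivalent.
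\end{proof}

\begin{corollary}\label{cor:exist}
A manifold $M$ of dimension $2k+3\ge7$ carries a distribution satisfying (G1) and (G2) if and only if there are a plane bundle $W$ and a line bundle $\ell$ such that
\begin{enumerate}
\item $TM\cong W\oplus\bigl((\Sym^kW\oplus\Sym^{k-1}W)\otimes\ell\bigr)$;
\item the bundle $\Sym^3(\Sym^{k-1}W\otimes\ell)\otimes\wedge^2W$ has a nowhere degenerate section.
\end{enumerate}
The second condition is automatic for $k\ge6$. Both hold if $M$ is parallelizable.
\end{corollary}

\begin{proof}
Given a formal distribution, put $W=Q^*$. The uniqueness in Lemma \ref{lem:pencil} gives a line bundle $\ell$ with $U\cong\Sym^{k-1}W\otimes\ell$ and $\wD^*\cong\Sym^kW\otimes\ell$. A real vector bundle is isomorphic to its dual, so (1) follows, and Lemma \ref{lem:cubic} gives (2). Conversely, (1) and \eqref{mult} define $(D,L)$, and (2) defines $c$. Now apply Theorem \ref{thm:KZ}. For $k\ge6$ we have $(k^2-k+2)/2>2k+3$, so a generic section in (2) is nowhere degenerate. For parallelizable $M$ take $W$ and $\ell$ trivial and a constant section.
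\end{proof}

Here is a sample of what Theorem \ref{thm:geom} gives for metrics.

\begin{corollary}\label{cor:ricci}
Let $\dim M\ge3$. Then $M$ has a Riemannian metric whose Ricci tensor has simple eigenvalues at every point if and only if $TM$ is a sum of line bundles. In this case such metrics are $C^1$-dense among all Riemannian metrics.
\end{corollary}

\begin{proof}
The eigenlines of such a metric split $TM$. Conversely, a splitting can be made orthogonal for any given metric. It then yields a symmetric $2$-tensor with eigenvalues $1,\dots,n$. For $n\geq3$ the Ricci tensor is an affine surjective function of the $2$-jet over a fixed $1$-jet, so we get a formal solution with holonomic $1$-jet. Symmetric matrices with a multiple eigenvalue form an algebraic set of codimension two. Apply Theorem \ref{thm:main} with the subspace $G$ from case 2 above.
\end{proof}

\subsection{Conditions of third order}
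The order two in case 3 of Theorem \ref{thm:geom} cannot be raised.

\begin{proposition}\label{prop:third}
There is an open invariant condition on $3$-jets of rank $7$ distributions in dimension $9$ which implies (G1) and (G2), fails on a semialgebraic set of codimension at least two, and on $S^3\times S^6$ has formal solutions but no genuine ones.
\end{proposition}

\begin{proof}
Here $k=3$, and $\Sym^3\cP_2\cong\cP_6\oplus\cP_2$ as an $SL_2$-module. Write $\tau=\tau_6+\tau_2$, and let $q_6,q_2$ be the invariant nondegenerate quadratic forms on the two summands. The changes of identification in Lemma \ref{lem:pencil} multiply $q_6(\tau_6)$ and $q_2(\tau_2)$ by the same factor. So
$$I=[q_6(\tau_6):q_2(\tau_2)]\in\mathbb{RP}^1$$
is a scalar invariant of order two wherever it is defined.

Impose (G1), (G2), $\tau_6\ne0$, $\tau_2\ne0$, $(q_6(\tau_6),q_2(\tau_2))\neq(0,0)$, and finally $dI\ne0$. Each of the first five conditions fails in codimension at least two. Where they hold, $I$ is a submersion as a function of the second derivatives. Hence $dI=0$ consists of nine independent affine equations on the third derivatives.

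A nonempty invariant relation has formal solutions on any parallelizable manifold, since one jet can be transported to every point by the framing and the exponential map of a connection. The manifold $S^3\times S^6$ is parallelizable. A genuine solution on it would give a submersion $I$ from a closed simply connected manifold to the circle, which is impossible.
\end{proof}

\end{document}
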